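\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{answer}{Answer}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conventions}[theorem]{Conventions}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\BarC}{Bar}
\DeclareMathOperator{\gr}{gr}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\dotimes}{\otimes^{\mathbf{L}}}

\title[Algebraic extensions of the sphere spectrum]{A short proof that Ravenel's algebraic extensions of the sphere spectrum do not exist}
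\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $A$ be the ring of integers in a proper finite extension of $\Q$ or $\Q_p$. We prove that the classifying ring of formal $A$-modules is not the complex bordism of any spectrum, and we prove the $p$-typical analogue. The theorem was stated by Salch in 2015, with a restriction on the number field, but his argument relies on a statement to which we give a counterexample. Our proof uses one obstruction class, which works at all primes and for ramified and unramified extensions alike.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

Let $A$ be the ring of integers in a finite extension $K$ of $\Q$ or $\Q_p$. A \emph{formal $A$-module} over an $A$-algebra is a one-dimensional formal group law on which $A$ acts by endomorphisms $[a](x)=ax+\cdots$. Formal $A$-modules are classified by a graded algebra $L^A$ over the Lazard ring $L=MU_*$. When $K$ is $p$-adic, the $A$-typical ones are classified by a graded $BP_*$-algebra $V^A$.

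\begin{question}\label{question}
Suppose that $K$ has degree greater than one.
\begin{description}
\item[Global case] For $K/\Q$, is $L^A$ the $MU$-homology of a spectrum?
\item[Local case] For $K/\Q_p$, is $L^A$ the $MU$-homology of a spectrum?
\item[$p$-typical case] For $K/\Q_p$, is $V^A$ the $BP$-homology of a spectrum?
\end{description}
\end{question}

The question goes back to Ravenel \cite{RavA}, who thought of such a spectrum as an algebraic extension of the sphere. Pearlman \cite{Pearlman} studied the $p$-typical case. Lawson \cite{Lawson} ruled out the Gaussian integers at the prime $2$, and he ruled out sufficiently structured \emph{ring} spectra in the local case. Salch \cite{Salch} stated a negative answer in all three cases, under a hypothesis in the global case which holds when $K/\Q$ is Galois. We prove the following, with no hypothesis on $K$ and no multiplication on the spectrum.

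\begin{answer}
No, in every case (Corollary~\ref{main}).
\end{answer}

The argument of \cite{Salch} is valid in the $p$-typical case when $K/\Q_p$ is not totally ramified, and we reduce that case to two sentences. In the other cases it is not valid as written, for reasons given in Section~\ref{appendix}. So our proof is a replacement for that argument and not an abridgement of it. We know of no other complete proof. Ours is considerably shorter than \cite{Salch} and needs neither the localization and smashing theorems nor a comparison of completions in the global case. In exchange, it uses the Goerss--Hopkins--Miller theorem and B\"okstedt's computation of $THH(\F_p)$.

Here is the method. Let $R$ be a Lubin--Tate ring of large height, with residue field $k$, and put $M=R\otimes_LL^A$. Let $\ell$ be the connective Adams summand of the corresponding Morava $E$-theory, so that $\pi_0\ell=R$. A spectrum realizing $L^A$ gives an equivariant factorization
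\[ k\dotimes_RM\longrightarrow k\otimes_\ell k\longrightarrow k\dotimes_Rk \]
of the map induced by a point $M\to k$. We write down a class $z\in\Tor_p^R(k,k)$. In Section~\ref{cycle section} we show that $z$ comes from a homotopy-fixed class on the left. In Section~\ref{obstruction section} we show that it does not come from one in the middle.

\begin{remark}
The extension in Lemma~\ref{extension} is a form of the classical relation $\langle\tau_i,\dots,\tau_i\rangle=-\xi_{i+1}$ in the dual Steenrod algebra (see \cite{Kochman}). Massey products of this kind drive Lawson's theorem on ring spectra, and Angeltveit \cite{Angeltveit} used $THH$ to study their effect on multiplications on $K(n)$. The new point here is that a group action can produce the Massey product when the spectrum has no multiplication. Proving nonrealizability with subgroups of the Morava stabilizer group follows Nave \cite{Nave}. Lemma~\ref{linear} is a mod $p$ version of the linear approximation in \cite{DH}, and separating Frobenius twists by sums over $\F_q^\times$ is familiar from generic cohomology \cite{CPSK}.
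\end{remark}

\begin{conventions}
\begin{enumerate}
\item The isomorphisms in Question~\ref{question} are only required to be isomorphisms of graded modules.
\item Groups are discrete, and actions on spectra are homotopy coherent. We regard complexes as spectra and write $\pi_*$ for their homology.
\item We write $\Lambda^j$ and $\Div^j$ for exterior and divided powers, and $w^{[j]}$ for the $j$th divided power of an element.
\end{enumerate}
\end{conventions}

\section{The map $R\rightarrow R\otimes_LL^A$.}

Until the end of Theorem~\ref{core}, fix a maximal ideal $\mathfrak p$ of $A$ over $p$, with ramification index $e$ and residue degree $f$, and \emph{assume that $ef>1$}. Let $\pi\in A$ be a uniformizer at $\mathfrak p$.

We use the following facts from \cite[\S1]{Drinfeld} and \cite[\S21]{Hazewinkel}. The ring $L^A$ is generated over $L$ by the coefficients of the series $[a](x)$. It is torsion-free, and $\Q\otimes L^A=K\otimes L$. In $L^A\otimes_AA_{\mathfrak p}$, the coefficients $v_j^A$ of $x^{p^{fj}}$ in $[\pi](x)$ form a regular sequence, and $(v_0^A,\dots,v_{j-1}^A)$ contains all the coefficients of $[\pi](x)$ in degrees below $p^{fj}$. Change of coordinate makes these rings and ideals into $MU_*MU$-comodules.

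Put $N=e(p+1)$, choose a multiple $s$ of $f$ with $p^{s-1}>N$, and put
\[ q=p^s,\qquad r=p^{s-1},\qquad n=eps,\qquad k=\overline{\F}_p. \]
Let $H$ be the Honda formal group law of height $n$ over $k$. Write its endomorphisms as $\gamma=\sum^Ht_j(\gamma)x^{p^j}$. Let $\G$ be its automorphism group and $\G_1$ the subgroup where $t_0=1$. Let $R=W(k)[[u_1,\dots,u_{n-1}]]$, with maximal ideal $\m$, carry the $p$-typical universal deformation $G$ with
\begin{equation}\label{pseries} [p]_G(x)=px+_Gu_1x^p+_G\dots+_Gu_{n-1}x^{p^{n-1}}+_Gx^{p^n}. \end{equation}
The functor $R\otimes_L-$ is exact on comodules \cite{Landweber}. Each $\gamma\in\G$ acts on $R$ and lifts to an isomorphism $g_\gamma\colon\gamma_*G\to G$. The space $V=\m/\m^2$ has basis $u_0=p,u_1,\dots,u_{n-1}$, and comparing $p$-series gives
\begin{equation}\label{cotangent} \gamma(u_j)=\sum_{i\le j}u_i\,t_{j-i}(\gamma)^{p^i}\quad\text{in $V$, for $\gamma\in\G_1$.} \end{equation}
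An element has \emph{weight} $j$ if the automorphisms $x\mapsto\zeta x$, for $\zeta\in\F_{p^n}^\times$, multiply it by $\zeta^j$. Thus $u_j$ has weight $p^j-1$. In this section and the next we only use $\zeta\in\F_q^\times$, so weights are taken modulo $q-1$.

Take the unramified extension of $K_{\mathfrak p}$ with residue field $\F_q$, and adjoin a root $T$ of $T^p=\pi$. The resulting field has degree $n$ over $\Q_p$, so its ring of integers embeds in $\End(H)$. After conjugating, we may assume that its Teichm\"uller elements act by $x\mapsto\alpha x$. Then $t_j(T)=0$ unless $s\mid j$, and $t_s(T)\ne0$.

\begin{definition}
Let $\Gamma$ be the free abelian group on symbols $\gamma_{i,\alpha}$, for $0<i<p$ and $\alpha\in\F_q^\times$. It maps to $\G_1$ by $\gamma_{i,\alpha}\mapsto1+\alpha T^i$. Map the polynomial ring $\Omega=k[\xi_0,\dots,\xi_{p-1}]$ to $k[\Gamma]$ by
\[ \xi_0\mapsto\gamma_{1,1}-1,\qquad \xi_i\mapsto\sum_{\alpha\in\F_q^\times}\alpha^{-r}\gamma_{i,\alpha}\quad(0<i<p). \]
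If $C$ is a complex of $k[\Gamma]$-modules, call a class in $\pi_jC$ \emph{fixed} if it is the image of $1$ under a map $\Sigma^jk\to C$ in the derived category of $\Omega$-modules.
\end{definition}

We will use repeatedly that
\begin{equation}\label{charsum} \sum_{\alpha\in\F_q^\times}\alpha^{d-r}=0\qquad\text{for }0\le d<r. \end{equation}
In particular each $\xi_i$ acts as zero on the trivial module $k$. The $\Omega$-module $k$ has a finite free resolution of length $p$.

The ring $M=R\otimes_LL^A$ classifies formal $A$-module structures on $G$, and $\G$ acts on it by conjugation with the $g_\gamma$. Our embedding $A\to\End(H)$ gives a point $M\to k$, which is invariant under $\Gamma$ and $\F_q^\times$. Let $\n$ be its kernel and $\hat M$ the completion of $M$ at $\n$.

\begin{lemma}\label{local}
The ring $\hat M$ is regular local, $\pi$ belongs to a regular system of parameters, and $R\to\hat M$ is surjective. The complex $k\dotimes_R\hat M$ is a filtered colimit of $\Gamma$-equivariant direct summands of $k\dotimes_RM$.
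\end{lemma}
\begin{proof}
Over $M/\m M$ each $[a]$ commutes with $x^{p^n}$, so its coefficients satisfy $c^{p^n}=c$. Hence $M/\m M$ is a filtered union of $\Gamma$-stable finite products of copies of $k$. In each of these, the primitive idempotent outside $\n$ is $\Gamma$-invariant. Inverting these idempotents shows that $M_\n/\m M_\n=k$, and that $k\dotimes_RM_\n$ is a filtered colimit of the required kind.

By exactness of $R\otimes_L-$, the elements $v_j^A$ with $j<ps/f$ form a regular sequence in $M_\n$. They lie in $\n$ because $T^p$ has order $q^p$ as a power series. Modulo these elements $[\pi](x)$ has order at least $q^p$, so $[p](x)$ has order at least $p^n$. Thus they generate an ideal containing $\m M_\n$, which must be the maximal ideal. Since $v_0^A=\pi$, this proves the first sentence.

The same regular sequence shows that the cone $C$ of $M_\n\to\hat M$ satisfies $C\dotimes_{M_\n}k=0$. The homology of the bounded complex $k\dotimes_RC$ is killed by the maximal ideal of $M_\n$. Looking at its lowest homology group, we get $k\dotimes_RC=0$.
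\end{proof}

Let $I=(u_j:s\nmid j)$. This is the ideal generated by all elements of nonzero weight, so it is $\Gamma$-stable. Put
\[ \bar R=R/(I,p),\qquad \mathcal O=\hat M/(I,p), \]
and let $\mathcal W$ and $\mathcal N$ be the weight $r-1$ parts of $(I/I^2)/p$ and $(I\hat M/I^2\hat M)/p$. The $\bar R$-module $\mathcal W$ is free on $u_{s-1},u_{2s-1},\dots,u_{n-1}$.

\begin{lemma}\label{linear}
There are generators $y_1,\dots,y_{ep-1}$ of the maximal ideal of $\bar R$ and a basis $w_1,\dots,w_{ep}$ of $\mathcal W$, with $w_1$ a unit multiple of $u_{s-1}$, for which the following hold modulo $\m^N$. Set $y_j=w_j=0$ for $j\le0$.
\begin{enumerate}
\item For $\gamma=\gamma_{i,\alpha}$ and $\rho=1+\alpha y_{ep-i}$,
\[ \gamma(y_j)=\rho^{-1}(y_j+\alpha y_{j-i}),\qquad \gamma(w_j)=\rho^{-1}(w_j+\alpha^rw_{j-i}). \]
\item In $\mathcal N$ we have $w_{j-p}=\pi w_j$ if $f=1$, and $w_j=0$ if $f>1$.
\end{enumerate}
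\end{lemma}
\begin{proof}
Let $\mathfrak a=(p)+\m^r+I^2+(u_j:j\not\equiv0,-1\bmod s)$. This ideal is $\Gamma$-stable, and
\[ R/\mathfrak a=\bar R/\m^r\oplus\mathcal W/\m^{r-1},\qquad \hat M/\mathfrak a=\mathcal O/\m^r\oplus\mathcal N/\m^{r-1}. \]
Only the weights $0$ and $r-1$ occur in these rings. In $G$, in $g_\gamma$ for $\gamma\in\Gamma$, and in $[a]$, the coefficients of total degree $j$ have weight $j-1$. So modulo $\mathfrak a$ these series have no terms of degree strictly between $1$ and $r$.

Work modulo $\mathfrak a$ and $x^{p^n+1}$, and write $\tau$ for the additive polynomial $x^p$. Any product of $r$ of the terms in \eqref{pseries} vanishes, so $[p]_G$ equals
\[ \Phi=u_1\tau+\dots+u_{n-1}\tau^{n-1}+\tau^n. \]
For the same reason $g\circ\Phi=g'(0)\Phi$ when $g$ is $g_\gamma$ or $[a]$. Also $\Phi\circ g$ depends only on $g$ modulo $\m$, because $\Phi$ is an additive polynomial in $x^r$ and $\m^r=0$. Since homomorphisms commute with $p$-series, we get
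\begin{equation}\label{commute} g_\gamma'(0)\,\gamma(\Phi)=\Phi\circ\gamma,\qquad a\,\Phi=\Phi\circ a. \end{equation}
On the right-hand sides, $\gamma$ and $a$ are endomorphisms of $H$, and only their images in the twisted polynomial ring $k\{\tau\}/\tau^n$ matter.

Represent $T$ by a polynomial in $\tau^s$. A triangular change of basis defines $y_j$ and $w_j$ by
\[ \Phi=c\sum_{j=1}^{ep}\big(y_jT^j+w_j\tau^{s-1}T^{j-1}\big),\qquad y_{ep}=1, \]
where $c$ is a unit of weight zero. For $\alpha\in\F_q$ we have $T\alpha=\alpha T$ and $\tau^{s-1}\alpha=\alpha^r\tau^{s-1}$. So the first equation of \eqref{commute} gives (1), and the second, with $a=\pi=T^p$, gives (2) for $f=1$. If $f>1$, take $a$ with residue class $\bar a\notin\F_p$. Then $(a-\bar a^r)w_j$ is a linear combination of $w_1,\dots,w_{j-1}$. As $a-\bar a^r$ is a unit, all $w_j$ vanish.
\end{proof}

The $w_j$ give linearly independent elements of $V$. The class we will study is
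\[ z=w_1\wedge\dots\wedge w_p\in\Lambda^pV=\pi_p(k\dotimes_Rk), \]
which is $\Gamma$-invariant by Lemma~\ref{linear}(1).

\section{A fixed class coming from $L^A$.}\label{cycle section}

\begin{prop}\label{cycle}
The class $z$ is the image of a fixed class in $\pi_p(k\dotimes_RM)$.
\end{prop}
\begin{proof}
By Lemma~\ref{local} and compactness of $k$ over $\Omega$, we may replace $M$ by $\hat M$.

\emph{Step 1: isolating a weight.} Choose a regular system of parameters for $\hat M$ consisting of weight vectors and containing $\pi$. Those of nonzero weight generate $I\hat M$. So $\hat M/I\hat M$ is regular with $\pi$ as a parameter, and in particular is $p$-torsion-free. The Koszul complex now gives $\Tor^R_*(R/I,\hat M)=\Lambda^*\mathcal K$, where $\mathcal K$ is the kernel of the surjection of free $\hat M/I\hat M$-modules
\[ I/I^2\otimes_R\hat M\longrightarrow I\hat M/I^2\hat M. \]

The weights in $\mathcal K$ have the form $p^l-1$ with $0<l<s$. Suppose that a sum of $j<2p$ such numbers is congruent to $p(r-1)=q-p$ modulo $q-1$. The sum is less than $2(q-p)$, so it equals $q-p$. Reducing modulo $p$ gives $j=p$, and then every term is $r-1$. Hence, below degree $2p$, the weight $p(r-1)$ summand of $R/I\dotimes_R\hat M$ has homology only in degree $p$, where it is the $p$th exterior power of the weight $r-1$ part of $\mathcal K$.

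Put $\mathcal E=\ker(\mathcal W\otimes_{\bar R}\mathcal O\to\mathcal N)$, a free $\mathcal O$-module. Tensoring with $k$ over $R/I$, we find that a summand of $k\dotimes_R\hat M$ maps to $\Sigma^pk\dotimes_{\bar R}\Lambda^p\mathcal E$ with $2p$-connective fiber. Fixed classes in degree $p$ lift along this map, since $k$ has projective dimension $p$ over $\Omega$. It therefore suffices to find a fixed class in $\pi_0(k\dotimes_{\bar R}\Lambda^p\mathcal E)$ which maps to $z\in\Lambda^pV$.

\emph{Step 2: a stable line.} In this step we work modulo $\m^N$. Setting $Tw_j=w_{j-1}$ identifies $\mathcal W\otimes\mathcal O$ with the free module on $w_{ep}$ over $\mathcal O[T]/T^{ep}$. If $f>1$, put $\lambda=0$. If $f=1$, then $e>1$, and we choose $\lambda\in k$ with $1+\lambda+\dots+\lambda^{e-1}=0$. Put
\[ \epsilon=T^{p(e-1)}+\lambda\pi\,T^{p(e-2)}+\dots+(\lambda\pi)^{e-1}. \]
When $f=1$, this polynomial is divisible by $T^p-\pi$. So in both cases Lemma~\ref{linear}(2) shows that $\mathcal E$ contains the $\mathcal O[T]$-module generated by $\epsilon w_{ep}$. Since $\pi^e=0$ in $\mathcal O$, we have $(T^p-\lambda\pi)\epsilon=T^{ep}$. This module is therefore isomorphic to $\mathcal O[T]/(T^p-\lambda\pi)$, and it is a direct summand over $\mathcal O$.

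Its top exterior power is a line $\mathcal L\subseteq\Lambda^p\mathcal E/\m^N$, generated by
\[ \tilde z=T^{p-1}\epsilon w_{ep}\wedge\dots\wedge T\epsilon w_{ep}\wedge\epsilon w_{ep}, \]
which reduces to $z$ modulo $\m$. In characteristic $p$, the determinant of multiplication by an element of $\mathcal O[T]/(T^p-\lambda\pi)$ is its $p$th power. Since $\pi$ is invariant and $\alpha^{rp}=\alpha$, Lemma~\ref{linear}(1) gives
\begin{equation}\label{det} \gamma_{i,\alpha}(\tilde z)=\rho^{-p}\big(1+\alpha(\lambda\pi)^i\big)\,\tilde z. \end{equation}

\emph{Step 3: the line gives a fixed class.} Compute $k\dotimes_{\bar R}\Lambda^p\mathcal E$ by the bar complex, with terms $(\m\bar R)^{\otimes_kj}\otimes_k\Lambda^p\mathcal E$. Filter it by total $\m$-adic order. The ring $\gr\bar R$ is polynomial on $ep-1$ variables, and $\gr\mathcal O$ is its quotient by a regular sequence consisting of linear forms and one form of degree $e$. So $\Tor^{\gr\bar R}(k,\gr\mathcal O)$ vanishes in internal degrees $\ge N$. Dividing by the terms of order $\geq N$ is therefore a quasi-isomorphism on the Koszul complex, which is complete. The same follows for the bar complex, because the antisymmetrization map from the Koszul complex is a quasi-isomorphism both before and after passing to associated graded complexes.

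In this truncated bar complex, let $C$ be the $\Gamma$-stable subcomplex where the last factor lies in $\mathcal L$. It is spanned by tensors of monomials in the $y_j$, times $\tilde z$. In the formulas for $\gamma_{i,\alpha}(y_j)$ and $\gamma_{i,\alpha}(\tilde z)$, the coefficient of $\alpha^d$ has order at least $d$. Hence $\gamma_{i,\alpha}$ acts on $C$ by a polynomial in $\alpha$ of degree less than $N$, and $N<r$. By \eqref{charsum}, $\xi_1,\dots,\xi_{p-1}$ act as zero on $C$.

Thus $\Omega$ acts on $C$ through $k[\xi_0]$, which has global dimension one. The map $k\to\pi_0C=k\tilde z$ therefore lifts to $C$, and $\tilde z$ is fixed.
\end{proof}

\section{The obstruction.}\label{obstruction section}

Let $E$ be the Morava $E$-theory with $\pi_0E=R$. By the Goerss--Hopkins--Miller theorem \cite{GH}, $\G$ acts on $E$ by $E_\infty$ ring maps. Let $\ell=\tau_{\ge0}E^{h\F_p^\times}$. Then $\pi_*\ell=R[v]$, where $v$ has degree $2p-2$ and weight $1-p$, and $\G_1$ fixes $v$ modulo $\m$. Consider the equivariant map of augmented $k$-algebras
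\[ \tilde B=k\otimes_\ell k\longrightarrow B=k\dotimes_Rk. \]
For an augmented $k$-algebra $B'$, write $\BarC(B')=k\otimes_{B'}k$, and write $\sigma$ for the natural map to $\BarC(B')$ from the suspension of the augmentation ideal. We have $\pi_*B=\Lambda^*V$. Hence $\BarC(B)$ has homotopy only in even degrees, with $\pi_{2j}\BarC(B)=\Div^jV$.

\begin{lemma}\label{extension}
The map $\BarC(\tilde B)\to\BarC(B)$ is an isomorphism on homotopy below degree $2p$. In degree $2p$ it gives an extension of $\G$-modules
\[ 0\to kv\to\Pi\to\Div^pV\to0. \]
Its connecting homomorphism sends the $\Gamma$-invariant element $w_1^{[p]}$ to a nonzero multiple $h$ of $t_s\in H^1(\Gamma;k)$.
\end{lemma}
\begin{proof}
Let $Y$ be the fiber of $\BarC(\tilde B)\to\BarC(B)$, and let $d=2p-2$, so that $\tau_{>0}\ell$ is $d$-connective. The multiplication $\pi_0\ell\otimes_\ell k\to k$ is split by the unit, so its fiber is $\Sigma(\tau_{>0}\ell\otimes_\ell k)$. Extending scalars to $k$ and applying $\sigma$ gives a natural map $\Sigma^2\tau_{>0}\ell\to Y$. The skeletal filtration of the bar construction shows that $Y$ is $(d+2)$-connective and that this map induces $\pi_d\ell\otimes_{\pi_0\ell}k\cong\pi_{d+2}Y$. This proves the first two assertions.

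Apply the same construction to the $p$-local sphere and the field $\F_p$, with $d=2p-3$. Now $\pi_{2p-1}Y$ is generated by $\alpha_1$, and $\BarC(\tilde B)$ is $THH(\F_p)$, whose odd homotopy groups vanish by B\"okstedt's theorem (see \cite{HM}). So the boundary map sends $u_0^{[p]}$ to a nonzero multiple of $\alpha_1$. The unit of $\ell$ is equivariant for the trivial action on the sphere, and $\alpha_1$ is detected in $H^1(\G_1;kv)$ by $t_1$. By naturality, the connecting homomorphism of $\Pi$ sends $u_0^{[p]}$ to $ct_1$ for some $c\ne0$.

We pass from $u_0$ to $u_{s-1}$ using weights modulo $p^n-1$. Let $V_s=\langle u_0,\dots,u_{s-1}\rangle\subseteq V=\pi_2\BarC(\tilde B)$. Take the preimage of $\Div^pV_s$ in $\Pi$, and divide by the span of the $p$-fold products of elements of $V_s$. These products have weights between $0$ and $q-p$, so their span does not contain $v$. The quotient has a basis of weight vectors $b_0=v$ and $b_1,\dots,b_s$, where $b_j$ lifts $u_{j-1}^{[p]}$. By \eqref{cotangent}, for $\gamma\in\G_1$ and $j>0$,
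\[ \gamma(b_j)=h_j(\gamma)\,b_0+\sum_{i=1}^jb_i\,t_{j-i}(\gamma)^{p^i} \]
for some functions $h_j$, with $h_1=ct_1$.

Suppose that $2\le j\le s$ and that $h_i=ct_i$ for $i<j$. Since
\[ t_j(\gamma\delta)=\sum_{i=0}^jt_i(\gamma)\,t_{j-i}(\delta)^{p^i}, \]
the difference $h_j-ct_j$ is a homomorphism $\G_1\to k$. It has weight $p^j-1$ under conjugation. It is continuous, because $\G_1$ is a finitely generated pro-$p$ group. But the continuous homomorphisms $\G_1\to k$ are spanned by the $t_1^{p^l}$, of weights $p^l(p-1)$, and by homomorphisms of weight zero \cite[Theorem 6.3.12]{Green}. So $h_j=ct_j$. Finally, $\Gamma$ acts trivially on $V_s$, and $w_1$ is a nonzero multiple of $u_{s-1}$ in $V$.
\end{proof}

\begin{lemma}\label{koszul}
The map $\sigma$ lifts equivariantly to $\Sigma\tau_{\ge p}B\to\tau_{\ge2p}\BarC(B)$. The composite of this lift with the projection to $\Sigma^{2p}\Div^pV$ factors through a map $\Sigma^{p+1}\Lambda^pV\to\Sigma^{2p}\Div^pV$. That map sends $z$ to $\kappa\,w_1^{[p]}$, where $\kappa\in H^{p-1}(\Gamma;k)$ satisfies
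\[ \kappa(\gamma_{1,\alpha_1}\wedge\dots\wedge\gamma_{p-1,\alpha_{p-1}})=\pm(\alpha_1\cdots\alpha_{p-1})^r, \]
with a sign independent of the $\alpha_i$.
\end{lemma}
\begin{proof}
The Whitehead filtration $\tau_{\ge *}B$ is multiplicative. Its associated graded algebra has its $j$th piece concentrated in degree $j$, so it is canonically the exterior algebra on $V$. The induced filtration of $\BarC(B)$ is complete, with graded pieces $\Sigma^{2j}\Div^jV$, so its $j$th stage is $\tau_{\ge2j}\BarC(B)$. As $\sigma$ is a filtered map, the first two assertions follow. The resulting map is the Yoneda class of the exact sequence
\[ 0\to\Div^pV\to V^{\otimes p}\to\dots\to\bigoplus_{0<i<p}\Lambda^iV\otimes\Lambda^{p-i}V\to\Lambda^pV\to0 \]
given by the degree $p$ part of the bar complex of the exterior algebra.

Let $V'=\langle w_1,\dots,w_p\rangle$. The tensors $[w_1|\cdots|w_1|\omega]$ with $\omega\in\Lambda^*V'$ form a $\Gamma$-stable exact subsequence
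\[ 0\to kw_1^{[p]}\to V'\xrightarrow{w_1\wedge}\Lambda^2V'\xrightarrow{w_1\wedge}\dots\xrightarrow{w_1\wedge}\Lambda^pV'=kz\to0. \]
Let $\kappa$ be its class. With $U=V'/kw_1$, this sequence is spliced from the extensions
\[ 0\to\Lambda^{j-1}U\to\Lambda^jV'\to\Lambda^jU\to0\qquad(0<j<p). \]
Each is classified by contraction with the cocycle $a\colon\Gamma\to U^*$ of the extension $V'$. So $\kappa$ is represented, up to sign, by
\[ (\gamma_1,\dots,\gamma_{p-1})\mapsto a(\gamma_1)\wedge\gamma_1a(\gamma_2)\wedge\dots\wedge\gamma_1\cdots\gamma_{p-2}\,a(\gamma_{p-1})\in\Lambda^{p-1}U^*. \]
By Lemma~\ref{linear}(1), $a(\gamma_{i,\alpha})$ equals $\alpha^rw_{i+1}^*$ plus terms of higher index, and $\Gamma$ changes each $w_j^*$ only by terms of higher index. Hence each of the $(p-1)!$ orderings of the $\gamma_{i,\alpha_i}$ contributes $\prod_i\alpha_i^r$ to the alternating sum. Finally, $(p-1)!=-1$ in $k$.
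\end{proof}

\begin{prop}\label{obstruction}
The class $z$ is not the image of a fixed class in $\pi_p(k\otimes_\ell k)$.
\end{prop}
\begin{proof}
Suppose that an $\Omega$-linear map $\Sigma^pk\to\tilde B$ hits $z$. By connectivity it factors through the augmentation ideal, and its composite to $B$ factors through $\tau_{\ge p}B$. Applying $\sigma$ and Lemma~\ref{koszul}, we get a map
\[ \Sigma^{p+1}k\longrightarrow\BarC(\tilde B)\times_{\BarC(B)}\tau_{\ge2p}\BarC(B)\simeq\tau_{\ge2p}\BarC(\tilde B)\longrightarrow\Sigma^{2p}\Pi, \]
where the equivalence comes from Lemma~\ref{extension}. This map lifts $\kappa\,w_1^{[p]}$. So $h\kappa$ restricts to zero in $\Ext^p_\Omega(k,k)$.

Both $H^*(\Gamma;k)$ and $\Ext_\Omega^*(k,k)$ are exterior algebras on classes of degree one. In degree one, restriction is dual to the map sending $\xi_0$ to $\gamma_{1,1}$ and $\xi_i$ to $\sum_\alpha\alpha^{-r}\gamma_{i,\alpha}$ in $k\otimes\Gamma$. Now $h(\gamma_{1,\alpha})$ is a fixed nonzero multiple of $\alpha$, and $h(\gamma_{i,\alpha})=0$ for $i>1$. So $h(\xi_0)\ne0$, while $h(\xi_i)=0$ for $i>0$ by \eqref{charsum}. By Lemma~\ref{koszul},
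\[ (h\kappa)(\xi_0\wedge\dots\wedge\xi_{p-1})=\pm h(\xi_0)\,(q-1)^{p-1}\ne0, \]
a contradiction.
\end{proof}

\section{Conclusions.}

\begin{theorem}\label{core}
Suppose that some maximal ideal of $A$ has $ef>1$. Then no spectrum $X$ has $MU_*(X)\cong L^A$ as a graded $MU_*$-module.
\end{theorem}
\begin{proof}
Suppose that $X$ exists. In any graded comodule structure on $L^A$, the elements of degree zero are primitive. They generate $\Q\otimes L^A$ over $L$, and $L^A$ is torsion-free. So the comodule structure on $L^A$ is unique. By Landweber exactness, $E_*(X)$ is therefore even, and $E_0(X)=M$ with the action of $\G$ described above.

The central subgroup $\F_p^\times$ acts trivially on $M\subseteq R\otimes K$. So the equivariant $\ell$-module $\tilde M=\tau_{\ge0}(E^{h\F_p^\times}\wedge X)$ has homotopy $M[v]$, and $R\otimes_\ell\tilde M\simeq M$. The $\Gamma$-equivariant map $\tilde M\to M\to k$ then factors $k\dotimes_RM\to k\dotimes_Rk$ as
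\[ k\dotimes_RM\simeq k\otimes_\ell\tilde M\longrightarrow k\otimes_\ell k\longrightarrow k\dotimes_Rk. \]
Equivariant maps preserve fixed classes, so Propositions~\ref{cycle} and~\ref{obstruction} contradict each other.
\end{proof}

\begin{corollary}\label{main}
Let $A$ be the ring of integers in a finite extension $K$ of $\Q$ or $\Q_p$ of degree greater than one. Then no spectrum $X$ has $MU_*(X)\cong L^A$ as a graded $MU_*$-module. If $K$ is $p$-adic, then no spectrum $X$ has $BP_*(X)\cong V^A$ as a graded $BP_*$-module.
\end{corollary}
\begin{proof}
In the local case $ef=[K:\Q_p]>1$. In the global case some prime ramifies, by Minkowski's theorem. So Theorem~\ref{core} gives the first assertion.

Now suppose that $BP_*(X)\cong V^A$. If $f>1$, the logarithm of the universal $A$-typical formal module has no $x^p$ term, so $v_1$ acts as zero on the nonzero module $\Q\otimes V^A$. This is impossible, because $\Q\otimes BP_*(X)$ is free over $\Q\otimes BP_*$.

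If $f=1$, let $V'$ classify formal $A$-modules whose underlying law is $p$-typical. Transporting $A$-actions along Cartier's typicalization gives $L^A\cong L_{(p)}\otimes_{BP_*}V'$. In particular $V'$ is torsion-free, as is $V^A$. Over a torsion-free ring, $A$-typicality and $p$-typicality both say that the logarithm involves only the powers $x^{p^j}$. So $V'=V^A$. Hence $MU_*(X_{(p)})\cong L_{(p)}\otimes_{BP_*}V^A\cong L^A$, which we have excluded.
\end{proof}

\section{Appendix on the earlier argument.}\label{appendix}

Nothing above depends on this appendix. It explains why we could not simply shorten \cite{Salch}.

Section~3 of \cite{Salch} shows that if $f>1$ and $BP_*(X)$ is a $V^A$-module, then every $v_j$ acts locally nilpotently on $BP_*(X)$. This is correct. Indeed $v_j$ acts as zero whenever $f\nmid j$, and a $v_j$-power-torsion comodule is $v_{j-1}$-power-torsion \cite{JY}.

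The main theorem of Section~4 of \cite{Salch} asserts that if $K/\Q_p$ is totally ramified of degree $d>1$ and $BP_*(X)$ is a graded $V^A$-module, then $K(j)_*(X)=0$ for all $j>0$. This is false. Take $A=\Z_p[p^{1/d}]$, and let $X$ be the $2$-periodic Morava $K$-theory of height $d$, with coefficients $\F_p[u^{\pm1}]$. Its formal group law has the endomorphism $u^{p-1}x^p$, whose $d$th iterate is $[p]$, so it is a formal $A$-module. Over the ring $BP_*(X)$, the law coming from $BP_*$ is strictly isomorphic to this one. So $BP_*(X)$ is a graded $V^A$-algebra, and yet $K(d)_*(X)\ne0$. The error lies in the lemma on eventual division, where the roles of $v_n$ and $v_{n+1}$ are exchanged between the statement and the proof.

Finally, when $f>1$, the local and global cases in \cite{Salch} use a splitting of $L^A$ into copies of $V^A$ as a splitting of $BP_*$-modules. The two actions of $BP_*$ are different: $v_1$ acts as zero on $V^A$, but it acts injectively on $L^A\subseteq K\otimes L$.

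\end{document}
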